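\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\begin{document}
\title{$q$-Gaussians at the edge of chaos of the logistic map - A central limit theorem at fixed parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $q$-Gaussian with $1\le q<3$ is the limit law of sums of iterates of the logistic map at a fixed parameter with zero Lyapunov exponent. This parameter can be taken arbitrarily close to the Feigenbaum point. The number of summands diverges along a set of density one, a restriction which cannot be removed. More generally, the laws that arise in this way at infinitely renormalizable parameters are exactly the symmetric self-decomposable ones.
\end{abstract}

\section{Introduction}

\subsection{$q$-Gaussians}

A {\it central limit theorem} explains why one curve turns up in unrelated data. For weakly dependent summands of finite variance this curve is the Gaussian, which also maximizes the Boltzmann-Gibbs entropy at given variance. With the nonadditive entropy $S_q$ \cite{Ts88}, the maximizers become the {\it $q$-Gaussians}
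\begin{equation}
G_q(y)\propto\left[1+(q-1)\beta y^2\right]_+^{-1/(q-1)}\qquad(q<3;\ \beta>0)\,.
\end{equation}
They have compact support for $q<1$ and reduce to the Gaussian as $q\to1$. For $1<q<3$ they are Student laws with $(3-q)/(q-1)$ degrees of freedom.

\subsection{Stability versus self-decomposability}

Limits of sums of independent and identically distributed variables are {\it stable}. Among the $q$-Gaussians, only $q=1$ and $q=2$ are stable. A weaker property is the relevant one here. A random variable $Y$ is {\it self-decomposable} if, for every $0<c<1$, there is a variable $X_c$ independent of $Y$ such that
\begin{equation}
Y\stackrel{d}{=}cY+X_c\,.
\label{sd}
\end{equation}
In that case $Y$ and all the $X_c$ are infinitely divisible (Proposition 15.5 of \cite{Sato}). Gaussians are self-decomposable, and so are Student laws \cite{Halgreen}. A nondegenerate infinitely divisible law cannot have compact support. Therefore {\it $G_q$ is self-decomposable if and only if $1\le q<3$}.

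\subsection{Central limit theorems}

Consider the logistic map $x_{t+1}=f(x_t)=1-ax_t^2$ on $[-1,1]$, and the sums
\begin{equation}
y_N=\sum_{i=N_0+1}^{N_0+N}\left(x_i-\langle x\rangle\right),
\end{equation}
where $N_0$ is a transient and $\langle x\rangle$ is the long-time mean. Numerical evidence for $q$-Gaussians near the Feigenbaum point $a_c=1.401155\ldots$ was first given in \cite{TBT07}. Tsallis and Tirnakli \cite{TT}, continuing \cite{TTB09}, obtained fits with $q$ between 1.6 and 1.7 by letting $a\to a_c$ and $N\to\infty$ together. The scheme was extended in \cite{AT}, and the value $q=5/3$ has recently been proposed on heuristic grounds \cite{STT}. At $a_c$ itself, a multifractal distribution is found instead \cite{FR}. Grassberger \cite{Gr} disputed the fits. He also objected that a joint limit in $a$ and $N$ is not a central limit theorem, since it does not concern the partial sums of one sequence. To our knowledge, no $q$-Gaussian limit with $q\ne1$ has been proved for the logistic map.

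Such limits have been derived in other settings: for $q$-independent variables \cite{UTS}, for exchangeable variables \cite{HJU}, for martingales with feedback \cite{BO} and, with $q=2$, for the integrable standard map \cite{BVV}. If a measurable observable may be designed for the purpose, any aperiodic ergodic system can produce any limit law \cite{TW,AW}. In the present problem the observable is $x$, and only the number $a$ is at our disposal.

We show that this is enough to obtain every $q\in[1,3)$ with $a$ held fixed, and we determine all the laws that can be so obtained at infinitely renormalizable parameters. Two earlier ideas are used. Steering the critical orbit through nested parameter intervals goes back to Hofbauer and Keller \cite{HK}. Splitting an ergodic sum according to the digits of $N$ is familiar for circle rotations, where it gives Gaussian limits along subsequences \cite{Hu} and along large sets of times \cite{CLB} (see \cite{AC} for temporal limit theorems on adding machines).

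The theorem is stated in Section 2. In Section 3 we solve a model with independent digits. In Sections 4 and 5 we make the logistic map reproduce that model. Section 6 contains the converse, and Section 7 discusses the scope of the result.

\section{Infinitely renormalizable logistic maps}

We recall some standard facts \cite{dMvS}. A parameter $a_{cen}$ at which $0$ has least period $p\ge2$ is called a {\it centre}. It is the left end of an interval $W=[a_{cen},a_{tip}]$, which we call its {\it window}, with the following properties.

(W1) For $a\in W$ there is an interval $J=-J$, continuous in $a$, such that the {\it bands} $J,f(J),\dots,f^{p-1}(J)$ have disjoint interiors. The sign of $x$ on each band other than $J$ does not depend on $a$. Almost every orbit enters $J$.

(W2) The map $g=f^p$ is a unimodal self-map of $J$ with negative Schwarzian derivative. It sends $\partial J$ to a repelling fixed point $z_L\in\partial J$, and it is onto exactly when $a=a_{tip}$.

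(W3) A centre in $W$ of period $pP$, with $P\ge2$, has its window inside $W$ and its bands inside those of $W$.

A parameter is {\it infinitely renormalizable} if it lies in windows $W_0\supset W_1\supset\cdots$ of periods $p_0<p_1<\cdots$. We write $p_{j+1}=P_jp_j$, and we call the bands of $W_j$ the bands of {\it level} $j$. The Feigenbaum point is the case $p_j=2^{j+1}$, and its windows shrink to $a_c$. At every infinitely renormalizable parameter the attractor is a Cantor set, on which $f$ is conjugate to an adding machine, and almost every orbit has zero (upper) Lyapunov exponent \cite{Ke}. This is the sense in which we speak of an {\it edge of chaos}.

The attractor carries a unique invariant probability $\mu$, which gives weight $1/p_j$ to each band of level $j$. Almost every orbit is equidistributed with respect to $\mu$, so $\langle x\rangle=\int x\,d\mu$. In the {\it stationary ensemble}, $x_{N_0+1}$ has law $\mu$. A set $G$ of positive integers has {\it density one} if $|G\cap[1,M]|/M\to1$. Convergence in law is denoted by $\Rightarrow$.

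\medskip\noindent{\bf Theorem.} {\it (a) Let $Y$ be nondegenerate, symmetric and self-decomposable. Every window contains uncountably many infinitely renormalizable parameters with the following property. There are a nondecreasing sequence $B_N\to\infty$ and a set $G$ of density one such that, in the stationary ensemble,
\begin{equation}
y_N/B_N\Rightarrow Y\qquad(N\to\infty,\ N\in G)\,.
\label{main}
\end{equation}
The same limit holds when $x_0$ is drawn from any given probability density on $[-1,1]$, for every choice of transients $N_0\ge N_0^*(N)$. Here $N_0^*$ depends on $a$ and on the density.

(b) Conversely, let $a$ be any infinitely renormalizable parameter. Suppose that, in the stationary ensemble, $(y_N-A_N)/B_N\Rightarrow Y$ along a set $G$ of density one, with $B_N\to\infty$ and $Y$ nondegenerate. Then $Y$ is self-decomposable and symmetric about some point. Moreover, $G$ omits infinitely many integers, and $B_N$ is not asymptotic on $G$ to a multiple of any power of $N$.}

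\medskip\noindent{\bf Corollary.} {\it The $q$-Gaussian is such a limit if and only if $1\le q<3$. For each of these $q$, the parameters at which it occurs accumulate at $a_c$.}
\medskip

Put $Z_N(x)=\sum_{i=0}^{N-1}(f^i(x)-\langle x\rangle)$, so that $y_N=Z_N(x_{N_0+1})$ and $Z_{N+M}=Z_N+Z_M\circ f^N$. Let $\varepsilon_j\le2$ be the total length of the bands of level $j$. In $p_j$ steps an orbit in these bands visits each of them once. Also, $p_j\langle x\rangle$ is the sum over the bands of the conditional means of $x$. Hence we have the Denjoy-Koksma type bounds
\begin{align}
|Z_N(x)-Z_N(x')|&\le\varepsilon_j\qquad(x,x'\mbox{ in one band of level }j;\ N\le p_j)\,,\label{dk1}\\
|Z_{p_j}(x)|&\le\varepsilon_j\qquad(x\mbox{ in a band of level }j)\,.\label{dk2}
\end{align}
The {\it phase} $\theta_j(x)$ is minus the first entrance time of $x$ into the central band of level $j$, taken modulo $p_j$. For large $t$, the point $f^t(x)$ lies in band number $\theta_j(x)+t$. The sequence $(\theta_j)$ is a point of the adding machine, and under $\mu$ its law is the Haar measure.

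\section{Simple mathematical model with independent digits}

Let $Y$ be as in part (a), with ${\bf E}\,e^{itY}=e^{-\Psi(t)}$. We first break $Y$ into rare jumps.

\medskip\noindent{\bf Lemma 1.} {\it There are $b_j>0$ and $0<\rho_j\le1/4$ with $\rho_j\to0$, and a nondecreasing sequence $\Lambda_k\to\infty$, such that, uniformly for bounded $t$,}
\begin{equation}
\sum_{j=0}^k2\rho_j\left[1-\cos(b_jt/\Lambda_k)\right]\to\Psi(t)\qquad(k\to\infty)\,.
\label{cos}
\end{equation}

\noindent{\it Proof.} By (\ref{sd}), $\Psi_n(t)=\Psi(nt)-\Psi((n-1)t)$ is the exponent of a symmetric infinitely divisible law for each $n\ge1$. By the L\'evy-Khintchine formula, it is within $2^{-n}$ on $[-1,1]$ of a nonempty finite sum $\Phi_n$ of terms $2\rho(1-\cos bt)$. Splitting terms, we may assume that each $\rho\le2^{-n-1}$. List the terms of $\Phi_1,\Phi_2,\dots$ in this order, and put $\Lambda_k=n$ when the $k$-th term belongs to $\Phi_n$.

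The left side of (\ref{cos}) lies between $\sum_{i<n}\Phi_i(t/n)$ and $\sum_{i\le n}\Phi_i(t/n)$. For $|t|\le n$ we have $|(\Phi_i-\Psi_i)(t/n)|\le2^{-i}$, and for fixed $i$ this difference tends to zero uniformly for bounded $t$. By dominated convergence, the two bounds are $\Psi(t-t/n)+o(1)$ and $\Psi(t)+o(1)$. $\square$
\medskip

Now take any integers $p_{j+1}=P_jp_j$ with $P_j\ge2$ and $\sum_j1/P_j<\infty$. For $p_k\le N<p_{k+1}$ put $B_N=\Lambda_k$, and expand
\begin{equation}
N=N_*+\sum_{j=0}^kN_jp_j\qquad(0\le N_*<p_0;\ 0\le N_j<P_j)\,.
\label{digits}
\end{equation}
Let $U_j$ be independent and uniform on $\{0,\dots,P_j-1\}$. Let $E_j$ be the set of integers in the open interval $((1-\rho_j)P_j,P_j)$, and define
\begin{equation}
X_j=b_j\left[1_{E_j}(U_j+N_j\bmod P_j)-1_{E_j}(U_j)\right].
\label{X}
\end{equation}

\noindent{\bf Lemma 2.} {\it There is a set $G$ of density one along which $B_N^{-1}\sum_{j\le k}X_j\Rightarrow Y$.}

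\medskip\noindent{\it Proof.} Write $\|N_j\|=\min(N_j,P_j-N_j)$. The variable $X_j$ takes each of the values $\pm b_j$ with probability $\pi_j=\min(|E_j|,\|N_j\|)/P_j\le\rho_j$, and is zero otherwise. So the characteristic function of the normalized sum is
\begin{equation}
\prod_{j\le k}\left(1-2\pi_j[1-\cos(b_jt/\Lambda_k)]\right).
\label{prod}
\end{equation}
Put $\omega_{jk}=\min(1,b_j^2/\Lambda_k^2)$ and $D_N=\sum_{j\le k}(\rho_j-\pi_j)\omega_{jk}$. The factors in (\ref{prod}) tend to 1 uniformly in $j$, and $1-\cos(b_jt/\Lambda_k)\le(2+t^2)\omega_{jk}$. By (\ref{cos}), the product therefore tends to $e^{-\Psi(t)}$ along any sequence on which $D_N\to0$.

Integrating (\ref{cos}) over $0\le t\le1$ shows that $\sum_{j\le k}\rho_j\omega_{jk}$ is bounded. We have $\rho_j-\pi_j\le1/P_j$ unless $\|N_j\|<\rho_jP_j$, which happens for a fraction at most $2\rho_j+1/P_j$ of the digits. When $N$ runs from $0$ to a multiple of $p_k$ (excluded), the digits with $j<k$ are uniformly distributed. Rounding $M$ up to such a multiple, we get for $p_k<M\le p_{k+1}$
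\[
\sum_{p_k\le N<M}D_N\le2M\delta_k\,,\qquad\delta_k=\rho_k+\sum_{j<k}\left(2\rho_j^2+\frac2{P_j}\right)\omega_{jk}\,.
\]
Here $\delta_k\to0$, because $\rho_j\to0$, $\sum1/P_j<\infty$ and $\omega_{jk}\to0$ for fixed $j$. Since $p_k$ grows at least geometrically, $\sum_{p_0\le N<M}D_N=o(M)$. A nonnegative sequence whose averages tend to zero tends to zero along a set of density one. $\square$

\section{Steering the critical orbit}

We now show that one renormalization can produce one prescribed jump.

\medskip\noindent{\bf Lemma 3.} {\it Let $W$ be a window of period $p$ whose bands have total length at most $\varepsilon$ for all $a\in W$. Let $b>0$, $0<\rho\le1/4$ and $\eta>0$. There are a constant $h$ and infinitely many disjoint windows $W'\subset W$, of periods $pP$ with $P\to\infty$, such that:

(i) the bands of $W'$ have total length at most $\eta$ for all $a\in W'$;

(ii) for all infinitely renormalizable $a\in W'$, and all integers $0\le t<P$ at distance more than $\sqrt P$ from $0$, $(1-\rho)P$ and $P$,
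\[
\left|Z_{tp}(0)-h-b\,1_{\{t>(1-\rho)P\}}\right|\le15\varepsilon\,;
\]

(iii) for $a\in W'$ and $x_0$ uniform on $[-1,1]$, the law of the phase modulo $pP$ is within $\eta$, in $\ell^1$, of each of its translates by multiples of $p$.}
\medskip

The proof occupies the rest of this section. The constants $C$, $c>0$ and $\lambda<1$ may depend on $W$ and on choices already fixed, but not on the long runs introduced below.

\subsection{Three cycles}

Orient $J$ so that $z_L$ is its left end; then $g$ has a maximum at $0$. Call the two halves of $J$ respectively $L$ and $R$, and let $\psi_L,\psi_R$ be the inverse branches of $g$, defined on $[z_L,g(0)]$. For $a$ near $a_{tip}$ there is a fixed point $z_R\in R$. By the minimum principle for negative Schwarzian derivative, $\psi_L(y)<y$ for $y>z_L$, so $\psi_L^r(y)\to z_L$ as $r\to\infty$.

At $a=a_{tip}$ we have $g(0)=-z_L$. Choose $t_1\in(z_L,-z_R)$ and then $t_2\in(\psi_R\psi_L(t_1),-z_L)$. The interval $(t_1,t_2)$ contains $[-z_R,z_R]$, and both $\psi_R$ and $\psi_R\psi_L$ map $[t_1,t_2]$ into it. This persists for $a$ in some $I=[a_1,a_{tip}]$ with $a_1<a_{tip}$. We may take one compact interval $T\subset(t_1,t_2)$ which contains $[-z_R,z_R]$ and both images for all $a\in I$.

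The two maps have positive Schwarzian derivative and images in $T$. They therefore contract the hyperbolic metric of $(t_1,t_2)$ by a uniform factor. Hence a composition of $n$ of them has Lipschitz constant at most $C\lambda^n$ on $T$, uniformly for $a\in I$.

Consider the three inverse branches $\chi_i:T\to T$ of $g^4$ with itineraries $RRRR$, $RRRL$ and $RLRL$. Each has a fixed point $\xi_i$, which lies on a repelling cycle of $f$. Let $m_i(a)$ be the mean of $x$ over that cycle.

\subsection{The three means are different}

Each of the cycles continues analytically to all $a\ge a_{tip}$. Indeed, it continues with unchanged itinerary as long as it is repelling. If it became neutral, its immediate basin would contain $0$ by Singer's theorem \cite{Si}. This is impossible for $a>2$, where the critical orbit escapes. For $a\le2$, the kneading sequence would then be a shift of the itinerary of the cycle. But at $a_{tip}$ the kneading sequence is not periodic, so it is strictly larger than all these shifts, and it is nondecreasing in $a$ \cite{MT}.

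As $a\to\infty$, periodic points are $O(a^{-1/2})$. The equation $ax_t^2=1-x_{t+1}$ then shows that $\sqrt a\,m_i(a)$ tends to the average sign of $x$ over the cycle. The three cycles have the same signs outside $J$, and in four visits to $J$ they fall in $L$ respectively 0, 1 and 2 times. So the three limits differ, and no difference $m_i-m_j$ vanishes identically.

By analyticity we can shorten $I$, and label the cycles $-,0,+$, so that $m_-<m_0<m_+$ on $[a_1,a_{tip})$. Put $\Delta_i=4p(m_i-m_0)$. Each $pm_i$ is a sum of one point from every band, so
\begin{equation}
-4\varepsilon\le\Delta_-<0=\Delta_0<\Delta_+\le4\varepsilon\,.
\label{delta}
\end{equation}

\subsection{The new windows}

The function $F(a)=g(0)-\psi_R\psi_L^r(\xi_0)$ is analytic on $I$ and positive at $a_{tip}$. Fix $r\ge3$ so large that $F(a_1)<0$; this is possible because $\psi_R\psi_L^r(\xi_0)\to-z_L>g(0)$ at $a_1$. Then $F$ changes sign at some $a_*\in(a_1,a_{tip})$, and $|F(a)|\ge c|a-a_*|^d$ near $a_*$ for some integer $d$.

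At $a_*$ the itinerary of $g(0)$ is $RL^r$, followed by a sequence without two consecutive $L$. It follows that $g$ is not renormalizable there. Periods 2 and 3 are excluded because the third and fourth symbols differ from the first. A larger period would make the second and third symbols, $LL$, recur forever.

For a word $w=w_1\cdots w_n$ in the letters $-,0,+$, write $\chi_w=\chi_{w_1}\circ\cdots\circ\chi_{w_n}$. If $w$ begins with $\ell_1$ zeros, then $|\chi_w-\xi_0|\le C\lambda^{\ell_1}$ on $T$. For large $\ell_1$, the intermediate value theorem gives a parameter, tending to $a_*$, at which
\[
g(0)=\psi_R\psi_L^r\chi_w(0)\,.
\]
It is a centre of period $pP$, with $P=r+2+4n$. Let $W'$ be its window and $J'$ its central band.

The interior of $J'$ cannot contain $z_R$, since it would then meet the interior of $g(J')$. Thus $J'\subset[-z_R,z_R]\subset T$ for $a\in W'\cap I$. By (W1) the itinerary of $g(J')$ is constant on $W'$, so
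\begin{equation}
g(x)=\psi_R\psi_L^r\chi_w(g^P(x))\qquad(x\in J';\ a\in W'\cap I)\,.
\label{shadow}
\end{equation}
Taking $x=0$ gives $|F(a)|\le C\lambda^{\ell_1}$. Since $W'$ is connected, we conclude that
\begin{equation}
|a-a_*|\le C\lambda^{\ell_1/d}\qquad\mbox{for all }a\in W'\,.
\label{close}
\end{equation}
These windows shrink to $a_*$ and do not contain it, so infinitely many of them are disjoint.

By (\ref{shadow}) and the contraction, $|g^i(J')|\le C\lambda^{(P-i)/4}|J'|$ for $1\le i<P$. The critical point is quadratic, so $|g(J')|\ge c|J'|^2$, whence $|J'|\le C\lambda^{P/4}$. The total length of the new bands is at most $C|J'|$, which proves (i) for large $P$.

\subsection{Sums along the critical orbit}

Put $S(y)=\sum_{s<4p}(f^s(y)-m_0)$, so that $S(\xi_i)=\Delta_i$, and define
\[
\kappa_i(y)=\sum_{l\ge1}\left[S(\chi_i^l(y))-\Delta_i\right]\qquad(y\in T)\,.
\]
The series converges geometrically and is continuous in $(a,y)$. Consider a stretch of orbit which follows a run of $n$ letters $i$ and ends at $y$. It starts at $\xi_i+O(\lambda^n)$, and its contribution to the sum of $x-m_0$ is
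\begin{equation}
n\Delta_i+\kappa_i(y)+O(\lambda^n)\,.
\label{run}
\end{equation}
Its first $n'$ letters contribute $n'\Delta_i+O(\lambda^{n-n'})$.

We choose the word
\begin{equation}
w=0^{\ell_1}\,(+)^{n_1}(-)^{n_2}\;0^{\ell_2}\,(+)^{n_3}(-)^{n_4}\,,\qquad\ell_2=\lfloor\rho\ell\rfloor\,,\quad\ell_1=\ell-\ell_2\,.
\end{equation}
Keep $n_1,\dots,n_4$ fixed and let $\ell\to\infty$. Then $P=4\ell+O(1)$, while $a\to a_*$ and $g^P(0)\to0$ uniformly on $W'$. Write $\Gamma(t)=\sum_{s<tp}(f^s(0)-m_0)$, with $m_0$ evaluated at the actual parameter $a$.

By continuity, the initial piece $\Gamma(r+2)$ tends to a constant $h$. By (\ref{run}), the contribution of the first three runs tends to a limit $H_1(n_1,n_2)$, and that of the last three to a limit $H_2(n_3,n_4)$. Also by (\ref{run}), with everything evaluated at $a_*$,
\begin{align*}
H_1-n_1\Delta_+-n_2\Delta_-&\to\kappa_0(\xi_+)+\kappa_+(\xi_-)+\kappa_-(\xi_0)&&(n_1,n_2\to\infty)\,,\\
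H_2-n_3\Delta_+-n_4\Delta_-&\to\kappa_0(\xi_+)+\kappa_+(\xi_-)+\kappa_-(0)&&(n_3,n_4\to\infty)\,.
\end{align*}
By (\ref{delta}), the numbers $n\Delta_++n'\Delta_-$, with $n$ and $n'$ both above any given bound, come within $4\varepsilon$ of every real number. So we can fix $n_1,\dots,n_4$ such that
\begin{equation}
|H_1-b|\le5\varepsilon\,,\qquad|h+H_1+H_2|\le5\varepsilon\,.
\label{tune}
\end{equation}

Let $t$ be as in (ii). It falls inside one of the two runs of zeros, at distance at least $\sqrt P-O(1)$ from the end of that run. At most three steps of $g$ are left over after complete letters, and each contributes at most $\varepsilon$. Hence
\[
\left|\Gamma(t)-h-H_11_{\{t>(1-\rho)P\}}\right|\le3\varepsilon+o(1)\,.
\]
Finally, $Z_{tp}(0)=\Gamma(t)+tp\,(m_0-\langle x\rangle)$. At $t=P$ we have $\Gamma(P)\to h+H_1+H_2$, and $|Z_{pP}(0)|\le\varepsilon$ by (\ref{dk2}). Thus $pP\,|m_0-\langle x\rangle|\le6\varepsilon+o(1)$. Together with (\ref{tune}), this gives a total error of $14\varepsilon+o(1)$, which proves (ii).

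\subsection{The phase}

At $a_*$ the map $g$ is analytic and not renormalizable, and its critical point lands on a repelling cycle. It therefore has an exact invariant probability equivalent to Lebesgue measure on $[g^2(0),g(0)]$ \cite{Mi}. The density is a finite sum of terms $\varphi(x)|x-x'|^{-1/2}$, with $\varphi$ of bounded variation (Theorem 9 and Remark 16 of \cite{Ru}).

Let ${\cal L}_a$ be the transfer operator of $f$, a contraction of $L^1(\mathbb R)$. Write ${\cal L}_*={\cal L}_{a_*}$, and let $u$ be the uniform density on $[-1,1]$. By exactness and (W1), ${\cal L}_*^{np}u$ converges in $L^1$ to a density $\sigma$ with ${\cal L}_*^p\sigma=\sigma$. Each band other than $J$ is mapped into $J$ by a diffeomorphism, so all the ${\cal L}_*^i\sigma$ are again finite sums of the above form.

The map at parameter $a$ is the map at $a_*$ followed by the dilation $y\mapsto1-(a/a_*)(1-y)$. This dilation changes a term $\varphi(x)|x-x'|^{-1/2}$ by $O(|a-a_*|^{1/2})$ in $L^1$. To see this, integrate separately over $|x-x'|\le C|a-a_*|$ and over its complement. Telescoping, and using (\ref{close}) with $\ell_1\ge3\ell/4$, we obtain
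\[
\max_{s\le P}\|{\cal L}_a^{sp}\sigma-\sigma\|_1\le CP\,|a-a_*|^{1/2}\to0\qquad(a\in W';\ \ell\to\infty)\,.
\]
Fix $n$ with $\|{\cal L}_*^{np}u-\sigma\|_1<\eta/3$. Dilations act continuously on $L^1$, so the same inequality holds for ${\cal L}_a$ when $a$ is near $a_*$. For large $\ell$ and all $s\le P$, it follows that
\[
\|{\cal L}_a^{(n+s)p}u-{\cal L}_a^{np}u\|_1\le2\|{\cal L}_a^{np}u-\sigma\|_1+\|{\cal L}_a^{sp}\sigma-\sigma\|_1\le\eta\,.
\]
The law of the phase under ${\cal L}_a^iu$ is its law under $u$, translated by $i$. This proves (iii), and Lemma 3. $\square$

\section{Sums of iterates at the constructed parameters}

We now prove part (a). Take $b_j,\rho_j$ from Lemma 1, and start from any window $W_0$. Given $W_j$, apply Lemma 3 with $b=b_j$, $\rho=\rho_j$, $\varepsilon=2^{1-j}$ and $\eta=2^{-j}$. Choose for $W_{j+1}$ one of the resulting windows with $P_j\ge4^{j+1}$. Any $a\in\bigcap_jW_j$ is infinitely renormalizable, with $\varepsilon_j\le2^{1-j}$. There are at least two disjoint choices at every step, so we obtain uncountably many parameters. Fix one, and take $B_N$ and $G$ from Section 3.

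\subsection{Stationary ensemble}

Let $p_k\le N<p_{k+1}$. Suppose that $x$ lies in band number $U$ of level $k+1$, and put $V=U+N\bmod p_{k+1}$. The point $f^U(0)$ lies in the same band as $x$, so (\ref{dk1}) and (\ref{dk2}) give $Z_N(x)=Z_V(0)-Z_U(0)+O(1)$.

Expand $U$ and $V$ as in (\ref{digits}). The point $f^{tp_j}(0)$ lies in the central band of level $j$. Hence (\ref{dk1}) gives $|Z_{tp_j+n}(0)-Z_{tp_j}(0)-Z_n(0)|\le\varepsilon_j$ for $n<p_j$. Removing the digits one by one, and using $\sum\varepsilon_j\le4$, we find
\begin{equation}
Z_N(x)=\sum_{j=0}^k\left[Z_{V_jp_j}(0)-Z_{U_jp_j}(0)\right]+O(1)\,,
\label{split}
\end{equation}
where the error is bounded in terms of $p_0$ alone.

Under $\mu$ the digits $U_j$ are independent and uniform. Modulo $P_j$, the digit $V_j$ equals $U_j+N_j$ or, if there is a carry, $U_j+N_j+1$. Call the index $j$ {\it bad} if $U_j$ or $U_j+N_j$ is within $\sqrt{P_j}+1$ of $0$ or of $(1-\rho_j)P_j$, modulo $P_j$. This has probability at most $CP_j^{-1/2}\le C2^{-j}$, with $C$ absolute.

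If $j$ is not bad, the carry does not affect membership of $E_j$, and Lemma 3(ii) applies to both $U_j$ and $V_j$. The constant $h$ cancels, so the $j$-th term of (\ref{split}) is within $30\cdot2^{1-j}$ of the variable $X_j$ of (\ref{X}). For any $j_0$, the terms with $j<j_0$ are bounded independently of $N$. Consequently there is a constant $K(j_0)$ such that
\begin{equation}
\mu\Bigl(\Bigl|Z_N-\sum_{j\le k}X_j\Bigr|>K(j_0)\Bigr)\le C2^{-j_0}\qquad\mbox{for all }N\ge p_0\,.
\label{err}
\end{equation}
Since $B_N\to\infty$, Lemma 2 yields (\ref{main}).

\subsection{Random initial conditions with a transient}

Let $\nu_j$ be the law of $\theta_j(x_0)$ for uniform $x_0$. By Lemma 3(iii), $\nu_{j+1}$ is within $2^{-j}$ of the average of its translates by multiples of $p_j$. This average is $\nu_j$ with an independent uniform digit appended. So the densities $p_j\nu_j$ converge in $L^1$ of the Haar measure, and the full phase has an absolutely continuous law. The same is then true when $x_0$ has any probability density.

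We change measure as in Eagleson's theorem \cite{Ea}. Given $\delta>0$, the density of the phase is within $\delta$ in $L^1$ of a probability density that depends only on $\theta_{j_0}$, for some large $j_0$. Translation by $N_0+1$ preserves this statement, with the same $j_0$ for every $N_0$. Under a density of the latter kind, the digits $U_j$ with $j\ge j_0$ are still independent and uniform. Thus (\ref{err}) and Lemma 2 remain valid, the lower digits making a bounded contribution.

It remains to choose $N_0^*(N)$ so that, for $N_0\ge N_0^*(N)$, the point $x_{N_0+1}$ lies in the bands of level $k+1$ with probability at least $1-1/N$. On that event (\ref{split}) holds, with $U=\theta_{k+1}(x_0)+N_0+1$. Letting $N\to\infty$ in $G$, and then $\delta\to0$, completes the proof of (a). $\square$

\section{Restrictions on the limit law}

We turn to part (b). Throughout, $x$ has law $\mu$ and $p=p_k$.

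\subsection{Exceptional times, normalization and symmetry}

By (\ref{dk2}), $|Z_p|\le2$. As $B_N\to\infty$ and $Y$ is nondegenerate, $G$ contains only finitely many of the $p_k$.

For large $k$ there is $s\in[p/2,p)$ with $s$ and $s+p$ in $G$. Since $|Z_{s+p}-Z_s|\le2$, the convergence of types theorem gives $B_{s+p}/B_s\to1$. But $(s+p)/s\ge2$, so a power law for $B_N$ is excluded.

There is also $s\in[p/3,2p/3]$ with $s$ and $p-s$ in $G$. From $|Z_s+Z_{p-s}\circ f^s|\le2$ and convergence of types, $-Y\stackrel{d}{=}cY+c'$ for some $c>0$. Applying this twice forces $c=1$. Hence $Y$ is symmetric about some point.

\subsection{Independence of short and long times}

Let $U$ be the number of the band of level $k$ containing $x$, and let $\hat x=f^{-U}(x)$ on the attractor. By invariance of $\mu$, the variables $U$ and $\hat x$ are independent. Let $0\le s<p$ and $v\ge0$. By (\ref{dk1}), both $Z_s(x)$ and $Z_s(f^{pv}(x))$ are within 2 of $Z_s(f^U(0))$. Also by (\ref{dk1}),
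\[
|Z_{pv}(x)-Z_{pv}(\hat x)|=|Z_U(f^{pv}(\hat x))-Z_U(\hat x)|\le2\,.
\]
Since $Z_{s+pv}=Z_{pv}+Z_s\circ f^{pv}$, it follows that, in law,
\begin{equation}
Z_{s+pv}=Z_s+Z'_{pv}+O(1)\,,
\label{indep}
\end{equation}
where $Z'_{pv}$ is an independent copy of $Z_{pv}$ and the error is at most 8.

\subsection{Self-decomposability}

We first find a common scale. For large $k$ there is a number $B=B^{(k)}$ such that, among the $s\in G\cap[\sqrt p,p)$, at least $0.6p$ have $B_s\le B$ and at least $0.3p$ have $B_s\ge B$. Clearly $B\to\infty$. Call the second set $Q$. Every $s<p$ is congruent modulo $p$ to a sum $s'+s''$ of two elements of the first set, and then $|Z_s-Z_{s'}-Z_{s''}\circ f^{s'}|\le2$. So the variables $Z_s/B$, suitably centered, are tight as $k\to\infty$. As $Y$ is nondegenerate, $B_s/B$ remains bounded for $s\in Q$.

For a random variable $X$ put ${\cal D}(X)=\inf_c{\bf E}\min(1,|X-c|)$. This quantity is subadditive and continuous under convergence in law. It does not decrease when $X$ is multiplied by a factor larger than 1, and it vanishes only for constants. Fix $0<\eta<{\cal D}(Y)$ and put $d_v={\cal D}(Z_{pv}/B)$. By stationarity and (\ref{dk2}),
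\[
d_{v+v'}\le d_v+d_{v'}\,,\qquad d_1\le2/B\,.
\]
For fixed $k$, let $N=s+pv\to\infty$ in $G$. Then $Z_N-Z_{pv}$ is bounded and $B_N/B\to\infty$, so $\limsup_vd_v\ge{\cal D}(Y)$. There is therefore a first $v_0$ with $d_{v_0}\ge\eta$. Since $d_v+d_{v_0-v}\ge\eta$, at least half of the integers $v\in[0,v_0]$ satisfy
\begin{equation}
\eta/2\le d_v\le\eta+2/B\,.
\label{dv}
\end{equation}
The numbers $N=s+pv$, with $s\in Q$ and $v$ as in (\ref{dv}), fill a fraction at least $0.15$ of $[0,p(v_0+1))$. For large $k$, one of them lies in $G$. Choose one for each $k$, and pass to a subsequence on which $B_s/B\to\gamma\in[1,\infty)$ and $B_N/B\to\gamma'\in[0,\infty]$.

If $\gamma'=\infty$, then (\ref{indep}) shows that $Z_{pv}/B_N$, centered, converges to $Y$. This gives $\liminf d_v\ge{\cal D}(Y)$, contrary to (\ref{dv}). So $\gamma'$ is finite. By (\ref{indep}), the variables $Z_{pv}/B$, centered, are then tight. A limit point $X$ satisfies
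\[
\gamma'Y\stackrel{d}{=}\gamma Y+X\,,\qquad\eta/2\le{\cal D}(X)\le\eta\,,
\]
with $X$ independent of $Y$.

Let $\phi$ be the characteristic function of $Y$, so that $|\phi(\gamma't)|\le|\phi(\gamma t)|$. If $\gamma'<\gamma$, iterating this inequality gives $|\phi|\equiv1$. If $\gamma'=\gamma$, then $X$ is constant. Both are impossible. Hence (\ref{sd}) holds for $c_\eta=\gamma/\gamma'\in(0,1)$, with a remainder $X/\gamma'$ such that ${\cal D}(X/\gamma')\le\eta$.

As $\eta\to0$ we have $c_\eta\to1$, since a limit point $c<1$ would give $|\phi(t)|=|\phi(ct)|$ and again $|\phi|\equiv1$. The set of $c\in(0,1)$ for which (\ref{sd}) holds is closed under products. It is also relatively closed, because the remainders are tight. Since it accumulates at 1, it is all of $(0,1)$. This proves (b). $\square$

\section{Final remarks}

The $q$-Gaussians with $q\ge1$ are thus exact limit laws of partial sums of a single logistic sequence with zero Lyapunov exponent. Let us indicate the scope of this statement.

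(i) The parameters are exceptional. Infinitely renormalizable parameters have Lebesgue measure zero \cite{Ly}, and ours have rapidly growing ratios $P_j$. The Feigenbaum point is not one of them. When the ratios are bounded, $\varepsilon_j$ decays geometrically (Chapter VI of \cite{dMvS}), and (\ref{dk2}) gives $|Z_N|\le2p_0+\sum_jP_j\varepsilon_j<\infty$ on the attractor. No limit with $B_N\to\infty$ is then possible.

(ii) We make no claim about the fits of \cite{TT,STT} in the joint limit $a\to a_c$, $N\to\infty$. The theorem does show that a vanishing Lyapunov exponent and closeness to $a_c$ do not single out a value of $q$. Every neighborhood of $a_c$ contains parameters for $q=5/3$, for $q=1.7$, for the Gaussian and for every symmetric L\'evy law.

(iii) The proof does not use $q$-independence \cite{UTS}. Although the iterates are strongly correlated, the levels of the renormalization hierarchy contribute almost independently, each with its own distribution. This is why self-decomposability takes the place of stability, and why $q\ge1$ is allowed whereas $q<1$ is not.

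\end{document}
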